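# Dynamical policies, prices and the upper envelope of societies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruss and Duerinckx showed that, when claims, fertility and productivity are independent and nothing is inherited, no society outgrows the one that serves the smallest claims first. They asked what happens for dependent characteristics and for dynamical policies. We answer both questions for the boundary that decides survival. Our individuals carry heritable traits from a general space, share several resources and live in a stationary ergodic environment. Their claims, offspring and production may be dependent, and the society may use its entire history. Under second moments and a uniform positivity condition we prove three results. First, survival is possible if and only if one constant $\Lambda$ is positive, the critical case being included. Second, if $\Lambda>0$, one society, governed by a system of prices, dominates every other at all times up to a tight random factor. Third, there is a single policy which knows none of the underlying laws, can survive whenever any policy can, and grows at the optimal rate $\Lambda$.

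## 1. Introduction

How much can a society gain by changing its rules as it goes? Is there a point beyond which no policy, however well informed, prevents extinction? And when survival is possible, can it be achieved without knowing the laws that govern births, harvests and needs?

Bruss and Duerinckx (2015), hereafter BD, introduced a framework for such questions. In a *resource dependent branching process* (RDBP), individuals reproduce and create resources, their children claim a share, and only those whose claims are met stay. Let $m$ be the mean offspring number, $r$ the mean production and $F$ the law of claims, and let $\tau$ solve $\int_0^\tau x\,dF(x)=r/m$. The *weakest-first* (w.f.) society, which serves the smallest claims first, dies out if $mF(\tau)<1$ and can survive if $mF(\tau)>1$. It bounds every other society from above, and the *strongest-first* (s.f.) society gives an asymptotic bound from below. Since the w.f.-rule needs no knowledge of $m$, $r$ or $F$, it is a safe haven for a society that fears extinction.

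### 1.1. Objectives

These conclusions depend on all served children being alike, so that it is best to serve as many as possible. If a claim says something about a child's future production or descendants, the w.f.-society and the s.f.-society may both die out while another society flourishes (Section 5). In a fluctuating environment, the best rule may also have to change in every generation and to spread risks.

BD point to both difficulties. Their Remark 4.15 asks for the extreme policies under dependence. Their Section 8.3 names a tractable theory of dynamical policies as the crucial open problem, and asks whether data could lead a society toward an optimum. Our objective is such a theory for the upper boundary.

### 1.2. Summary of results

We allow dependence, heredity, several resources, a random environment and history-dependent control at the same time.

- There is a constant $\Lambda$ such that every society dies out if $\Lambda\le0$, while survival is possible if $\Lambda>0$ (Theorem 4.4). Finite-horizon concave programs give $\Lambda$ with an explicit error (Theorem 4.2).
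- The place of the w.f.-society is taken by a *price society*, which compares the value of each child with the cost of its claim. A society that keeps pace with it must asymptotically respect the same prices (Theorem 4.5).
- One *federal policy*, the same for all laws, is a safe haven and attains the rate $\Lambda$ (Theorem 4.6).

The proofs have three main ingredients. Geometric averages of finite-horizon optima produce stationary prices. Rationing by lottery makes a finite population follow the corresponding plan in spite of demographic noise. Finally, a growing population can try out every simple rule in separate colonies at negligible cost.

### 1.3. Related work

The closest result is due to Mannor and Xu (2012). For finitely many types, a constant environment, a positive mean matrix and one linear constraint, they identify the optimal growth rate. They prove extinction when it is negative and possible survival when it is positive. Bruss (2018, 2025) studies RDBPs with two subpopulations, mainly under the w.f.-policy. Dombry, Mazza and Bansaye (2011) optimize over phenotypic strategies in a random environment without resource constraints, with main results in the nonhereditary case. Extinction criteria without control were given by Athreya and Karlin (1971) and Tanny (1981) in random environments, and by Fritsch, Villemonais and Zalduendo (2024) for multitype two-sex populations in a constant environment.

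The notion of a price system comes from the growth model of von Neumann (1945) and Gale (1956). For its stochastic version, with finitely many divisible goods and no demographic noise, see Bahsoun, Evstigneev and Taksar (2008). Evstigneev and Schenk-Hoppé (2008) proved the existence of stationary equilibria in that setting by introducing and then eliminating randomization. Theorem 4.2 is an analogue of their theorem. Our state space is infinite-dimensional, and we give a direct proof.

Our upper bound combines the idea of the inequality of Bruss and Robertson (1991) with the supermartingale property of log-optimal investment [Kelly (1956), Algoet and Cover (1988)]. Running countably many strategies side by side is the principle of universal portfolios [Algoet (1992)]. The stability argument uses the contraction of Birkhoff (1957), much as in the theory of particle filters [Del Moral and Guionnet (2001)].

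## 2. The model

### 2.1. Environment

The environment $(\xi_n)_{n\in\mathbb Z}$ is a stationary ergodic sequence in a standard Borel space $\mathcal X$. We realize it as a coordinate process with shift $\sigma$. The state $\xi_n$ may contain forecasts or any other data. Put $\mathcal G_n=\sigma(\xi_i:i\le n)$ and $\mathcal G=\bigvee_n\mathcal G_n$.

A sequence $(f_n)$ of random variables or random functions is *adapted* if $f_n$ is $\mathcal G_n$-measurable. It is *stationary* if moreover $f_n=f_0\circ\sigma^n$. Conditional expectations given $\mathcal G_n$ are computed with a regular conditional law.

### 2.2. Traits, offers and claims

Each child has an observable *trait* $t$ in a standard Borel probability space $(\mathbb T,\nu)$. The society may make it one *offer* $a$ from a finite set $A$, such as an occupation or a level of support. The child then becomes a member with *state* $s=(t,a)\in S:=\mathbb T\times A$. Children who are not served leave.

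There are $d$ resources. Serving a child with state $s$ in generation $n$ costs the *claim* $c_n(s)=c(\xi_n,s)\in\mathbb R_+^d$. We write $|\cdot|$ for the $\ell^1$-norm of a vector and put $\hat c_n(t)=\sum_a|c_n(t,a)|$.

### 2.3. Reproduction and resource creation

In step $n$, each member of generation $n-1$ produces a *family* $(t_1,\dots,t_D;R)$. It consists of the traits of its $D$ children and a resource vector $R\in\mathbb R_+^d$. Given the environment and the past, families are independent. The law of a family is a measurable function of $\xi_n$ and the parent's state $s$, with arbitrary dependence among its components. We write its means as
$$
\mathrm E\sum_{i\le D}f(t_i)=\int k_n(s,t)f(t)\,\nu(dt),\qquad \mathrm E R=r_n(s).
$$

Let $\bar\nu$ be the product of $\nu$ and counting measure on $A$. We identify a function $y\ge0$ on $S$ with the measure $y\bar\nu$. For a measure $\mu$ on $S$, write $\langle\mu,f\rangle=\int f\,d\mu$, $|\mu|=\mu(S)$ and $\mu K_n(t)=\langle\mu,k_n(\cdot,t)\rangle$.

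### 2.4. Dynamical policies

All families and lotteries of step $n$ are generated from a uniform variable $\zeta_n$. The $\zeta_n$ are independent of each other and of $\mathcal G$. Put $\mathcal F_n=\mathcal G_n\vee\sigma(\zeta_1,\dots,\zeta_n)$.

Let $Z_n$ be the point measure of the states of generation $n$, and let $\Gamma_n=|Z_n|$. The initial population is deterministic, with $L$ members in arbitrary states. Let $\mathcal D_n$ be the point measure of the traits of all children born in step $n$, and let $R_n$ be the total production in that step.

**Definition 2.1.** A *dynamical policy* selects in each step $n$, in an $\mathcal F_n$-measurable way, some of the children and an offer for each of them, subject to $\langle Z_n,c_n\rangle\le R_n$ in every coordinate. The process $(\Gamma_n)$ is the associated RDBP.

A policy may use all the laws of the model and the whole history, but it cannot see the future. The priority rules of BD are included.

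Our policies may leave resources unused. If this is forbidden, as in BD, the selected children can be placed at the head of the queue and the remainder given to others, whose descendants are thereafter served last. This can only increase the population.

### 2.5. Regularity assumptions

We assume that there is a $\delta\in(0,1)$ such that, for all environments and all $s$, $t$, $j$:

1. $\delta\le k_n(s,t)\le1/\delta$ and $\delta\le r_n^j(s)\le1/\delta$;
2. $\mathrm P[D=0]\ge\delta$;
3. $\mathrm E\big[(D+|R|+\sum_{i\le D}\hat c_n(t_i))^2\big]\le1/\delta$.

#### 2.5.1. Justification of assumptions

Assumption 1 is the positivity condition of Furstenberg and Kesten (1960), which is customary for multitype processes in random environments. Heredity may be strong, but no trait is closed to the children of any parent. Assumptions 2 and 3 correspond to the conditions $p_0>0$ and finite variances in BD. Claims may be unbounded and may have atoms. The model of BD satisfies all three assumptions.

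Throughout, $C$ denotes constants depending only on $\delta$, $d$ and $|A|$.

## 3. Particular policies

### 3.1. Lottery policies

A *rule* is a stationary sequence of functions $\psi_n:S\to[0,1]$ with $\sum_a\psi_n(t,a)\le1$.

**Definition 3.1.** Under the *lottery policy* with rule $\psi$, each child of trait $t$ is independently proposed the offer $a$ with probability $\psi_n(t,a)$, and no offer with the remaining probability. The children holding a proposal are served in uniformly random order. Service stops at the first claim that cannot be met.

### 3.2. The price policy

We first describe the constraints at the level of means. For functions $y,y'\ge0$ on $S$, write $y\to_ny'$ if
$$
\sum_ay'(t,a)\le yK_n(t)\quad\nu\text{-a.e.},\qquad \langle y',c_n\rangle\le\langle y,r_n\rangle. \tag{1}
$$
A *plan* of length $N$ is an adapted sequence with $y_0\equiv1/|A|$ and $y_{n-1}\to_ny_n$ a.s. for $1\le n\le N$.

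Given values $u:S\to\mathbb R_+$ and prices $p\in\mathbb R_+^d$, define the *surplus* $w$ of a child and the *yield* $B_n$ of a parent by
$$
w(t)=\max_a\big(u(t,a)-p\cdot c_n(t,a)\big)^+,\qquad B_n(u,p)(s)=\int k_n(s,t)w(t)\,\nu(dt)+p\cdot r_n(s).
$$

**Definition 3.2.** A *price system* on an interval $I\subset\mathbb Z$ consists of adapted functions $x_n,v_n\ge0$ on $S$ for $n\in I$, and of adapted $\lambda_n\in(0,\infty)$ and $p_n\in\mathbb R_+^d$ for $n,n-1\in I$, such that a.s.

- (P1) $|x_n|=\langle x_n,v_n\rangle=1$;
- (P2) $x_{n-1}\to_n\lambda_nx_n$;
- (P3) $v_{n-1}(s)=\mathrm E\big[\lambda_n^{-1}B_n(v_n,p_n)(s)\,\big|\,\mathcal G_{n-1}\big]$ for every $s$.

If $I$ has a last element, we require $v\equiv1$ there. We put $\Pi_n=\lambda_1\cdots\lambda_n$.

Theorem 4.2 will provide a stationary price system on $\mathbb Z$. We fix one.

**Definition 3.3.** The *price policy* is the lottery policy with rule $\phi_n=\lambda_nx_n/(x_{n-1}K_n)$. The size of the associated population is denoted by $V_n$.

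**Interpretation and properties.** The function $x_n$ is the intended composition of the society, $\lambda_n$ is its growth factor, and $v_n(s)$ is the value of a member. By Lemma 6.1 below, the rule $\phi_n$ makes an offer maximizing $v_n-p_n\cdot c_n$ if this maximum is positive, and no offer if it is negative. It randomizes only in case of ties.

### 3.3. The federal policy

Fix increasing sequences of finite partitions of $\mathcal X$ and $\mathbb T$ that generate their Borel $\sigma$-fields. A rule is *elementary* if it has rational values and, for some $\ell$, $\psi_n(t,a)$ depends only on $a$ and on the cells of the $\ell$th partitions containing $t$ and $\xi_{n-\ell},\dots,\xi_n$. Let $\psi^1,\psi^2,\dots$ be a list of all elementary rules.

**Definition 3.4.** The *federal policy* organizes the population into colonies.

- In each step, every colony distributes its own production among its own children, using the lottery policy with its own rule.
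- A colony which then has $z$ members sends $\lceil\sqrt z\,\rceil$ of them, chosen at random, to a common pool. At time $0$ the pool is the whole population.
- A pool of $P\ge1$ members is at once split into $h=\lfloor\sqrt P\rfloor$ new colonies of at least $h$ members each. The $j$th of these adopts the rule $\psi^j$ forever.

The total size of the population is denoted by $U_n$.

This policy depends only on the spaces $\mathcal X$, $\mathbb T$ and $A$. It uses neither $\nu$, nor $\delta$, nor the laws of the families or of the environment.

## 4. Main results

### 4.1. Preliminaries

**Proposition 4.1.** *Under every dynamical policy, $\Gamma_n$ tends a.s. either to $0$ or to $\infty$.*

*Proof.* See Section 6.1. ∎

Let $\alpha_N$ be the supremum of $\mathrm E\log|y_N|$ over all plans of length $N$. This is the value of a concave program with linear constraints.

**Theorem 4.2** (Existence of prices). *There is a stationary price system on $\mathbb Z$. The constant $\Lambda:=\mathrm E\log\lambda_1$ does not depend on its choice, and for all $N\ge1$,*
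$$
\Big|\Lambda-\frac{\alpha_N}N\Big|\le\frac{4\log(1/\delta)}N .
$$

*Proof.* See Sections 6.2 and 6.3. ∎

### 4.2. Uniform upper bound

Let $w_n$ be the surplus associated with $(v_n,p_n)$. The *waste* of a policy in step $n$ is
$$
\Delta_n=\big[\langle\mathcal D_n,w_n\rangle-\langle Z_n,v_n-p_n\cdot c_n\rangle\big]+p_n\cdot\big[R_n-\langle Z_n,c_n\rangle\big]\ \ge0 .
$$
The first term is the surplus lost through wrong offers and wrong refusals. The second is the price of unused resources. The *relative waste* is $\omega_n=\Delta_n/\langle Z_n,v_n\rangle$, with $\omega_n=0$ if $\Gamma_n=0$.

**Proposition 4.3.** *For every dynamical policy and every $h>0$,*
$$
\mathrm P\Big[\sup_{n\ge0}\frac{\Gamma_n}{L\,\Pi_n}\prod_{i=1}^n(1+\omega_i)\ge h\Big]\le\frac1{\delta^4h}.
$$

*Proof.* See Section 6.4. ∎

### 4.3. Extinction criterion

Limits as $L\to\infty$ are always uniform in the initial states.

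**Theorem 4.4.**

*(a) If $\Lambda\le0$, then every society dies out a.s., whatever its dynamical policy and its initial population.*

*(b) If $\Lambda>0$, then the survival probability of the price society tends to $1$ as $L\to\infty$. Almost surely on survival, $V_n/\Pi_n$ converges to a finite positive limit. Moreover, for each bounded measurable $f$, its composition satisfies $\langle Z_n,f\rangle/V_n-\langle x_n,f\rangle\to0$ a.s. on survival.*

*Proof.* See Sections 6.4 and 6.6. ∎

Thus no use of history rescues a critical society, and a society that can survive at all can also grow exponentially.

### 4.4. Envelopment theorem

**Theorem 4.5.** *Let $\Lambda>0$. Run an arbitrary RDBP $(\Gamma_n)$ and the price society in the same environment, each starting from $L$ members. Then, for all $h>0$,*
$$
\mathrm P\big[\Gamma_n\le hV_n\text{ for all }n\big]\ge1-\frac Ch-\varepsilon(L),
$$
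*where $\varepsilon(L)\to0$ does not depend on the policy. Almost surely on survival of the price society, $\sup_n\Gamma_n/V_n<\infty$, and*
$$
\Gamma_n/V_n\to0\qquad\text{or}\qquad\sum_n\omega_n<\infty .
$$

*Proof.* See Section 6.6. ∎

### 4.5. A universal safe haven

**Theorem 4.6.** *In every model with $\Lambda>0$, the survival probability of the federal society tends to $1$ as $L\to\infty$. Almost surely on survival,*
$$
\frac1n\log U_n\to\Lambda\qquad\text{and}\qquad\frac1n\sum_{i=1}^n\log(1+\omega_i)\to0 .
$$

*Proof.* See Section 6.7. ∎

By Theorem 4.4(a), a large federal society is therefore almost safe whenever any policy has any chance of survival. The second limit says that it comes to respect prices that it never computes.

### 4.6. The critical standard of living

BD rank a high standard of living second only to survival. Say that a generation has *standard* $h>0$ if each member receives $h$ times its claim, the laws of the families being unchanged. Let $\Lambda(h)$ be the constant of the model with claims $hc$, and put $h_c=\sup\{h:\Lambda(h)>0\}$.

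**Corollary 4.7.** *Suppose that $0<h_c<\infty$.*

*(a) Survival with a constant standard $h$ is possible if and only if $h<h_c$.*

*(b) For every $\varepsilon>0$ there is a dynamical policy whose standard increases to $h_c$ and which, for all large $L$, survives with probability at least $1-\varepsilon$.*

*Proof.* See Section 6.8. ∎

## 5. Examples

In examples (i)–(iii) there is one resource and one offer.

**(i) The model of BD in a random environment.** Let $m_n$, $r_n$ and the continuous claim distribution $F_n$ be functions of $\xi_n$. Take $\nu$ uniform on $(0,1)$, $c_n=F_n^{-1}$ and $k_n\equiv m_n$. Let $\tau_n$ solve $\int_0^{\tau_n}x\,dF_n(x)=r_n/m_n$, with $\tau_n=\infty$ if resources suffice on average. Then
$$
B_n(1,1/\tau_n)=m_n\int(1-x/\tau_n)^+dF_n(x)+r_n/\tau_n=m_nF_n(\tau_n).
$$
So $v_n\equiv1$, $p_n=1/\tau_n$, $\lambda_n=m_nF_n(\tau_n)$ and $\phi_n=\mathbf 1\{c_n\le\tau_n\}$ define a price system, and
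$$
\Lambda=\mathrm E\log\big(m_0F_0(\tau_0)\big).
$$
The smallest claims are preferred here because all members have the same value.

**(ii) Dependence in a constant environment.** A stationary price system is now deterministic and constant. By (P2) and inequality (4) below, $e^\Lambda$ is the largest $\lambda$ such that $x\to\lambda x$ for some $x$ with $0<|x|<\infty$. With finitely many traits, survival can therefore be decided by linear programming.

Suppose there is no heredity, so that $k(s,t)=m(s)$. The formula becomes
$$
e^\Lambda=\max_{0\le\phi\le1,\ \phi\neq0}\ \min\Big\{\int\phi\,m\,d\nu,\ \frac{\int\phi\,r\,d\nu}{\int\phi\,c\,d\nu}\Big\}.
$$
Survival is possible exactly when some part $\phi$ of the children satisfies $\int\phi\,m\,d\nu>1$ and $\int\phi\,(r-c)\,d\nu>0$. By (P3), $v$ is a nonnegative combination of $m$ and $r$. The upper extreme policy thus selects children by a weighted sum of fertility and productivity per unit claimed.

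**(iii) Both extreme societies of BD can fail together.** In (ii), take three equally likely traits with claims $1,2,3$, fertilities $m=(1,12,1)$ and productivities $r=m/4$. Serving only the middle trait shows that $e^\Lambda\ge3/2$.

In a large population there is about $1/4$ of a resource unit per child. With probability tending to $1$, the w.f.-society then serves only the first trait and the s.f.-society only the third. In both cases $M_n=\langle Z_n,m\rangle$ is at most $R_n$ on this event, and $R_n$ has conditional mean $M_{n-1}/4$. By the Cauchy–Schwarz inequality, the complementary event contributes $o(M_{n-1})$ to the conditional mean of $M_n$. Hence $(M_n)$ is a supermartingale outside a bounded set and cannot tend to infinity. Both societies die out, while the price society can survive.

**(iv) Reacting to data.** This is Kelly's example. Take one trait, no claims and $A=\{-1,1\}$. Let $\xi_n=(e_n,f_n)$, where the $e_n$ are independent fair signs. The forecast $f_n$ equals $e_{n+1}$, independently, with probability $(1+\beta)/2$. A member with offer $a$ has $m(1+\gamma ae_n)$ children on average, where $0<\beta<\gamma<1$.

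Taking $v\equiv1$, $p=0$ and $x_n$ with mean offer $\beta f_n/\gamma$ gives a price system, and
$$
\Lambda=\log m+\tfrac{1+\beta}2\log(1+\beta)+\tfrac{1-\beta}2\log(1-\beta)>\log m .
$$
Without forecasts the constant is $\log m$. For $m$ slightly below $1$, survival is possible, but only for societies that keep adjusting their offers to the forecasts.

## 6. Proofs

### 6.1. Preliminary results

Besides standard martingale and ergodic theory, we use three published results.

- **Komlós (1967).** An $L^1$-bounded sequence on a finite measure space has a subsequence whose Cesàro means converge a.e. to an integrable limit. Finitely many sequences can be treated at once by taking the disjoint union of the spaces.
- **Fan (1953).** Let $\mathcal L(y,p)$ be affine in each variable and continuous in $y$, where $y$ ranges over a compact convex set and $p$ over a convex set. Then $\max_y\inf_p\mathcal L=\inf_p\max_y\mathcal L$.
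- **Kesten (1975).** The partial sums $S_n$ of a stationary sequence satisfy $\liminf S_n/n>0$ a.s. on $\{S_n\to\infty\}$.

*Proof of Proposition 4.1.* The state $0$ is absorbing, and $\mathrm P[\Gamma_n=0\mid\mathcal F_{n-1}]\ge\delta^{\Gamma_{n-1}}$ by assumption 2. By Lévy's zero–one law, extinction occurs a.s. on $\{\liminf\Gamma_n<\infty\}$. ∎

Assumptions 1 and 3 give
$$
\int k_n(s,t)\,\hat c_n(t)^i\,\nu(dt)\le1/\delta\quad(i=1,2),\qquad\|\hat c_n\|_{L^2(\nu)}\le1/\delta. \tag{2}
$$
The map $B_n$ is convex and positively homogeneous in $(u,p)$, and increasing in $u$. For all $s$,
$$
\delta\Big(\int w\,d\nu+|p|\Big)\le B_n(u,p)(s)\le\delta^{-1}\Big(\int w\,d\nu+|p|\Big). \tag{3}
$$
If $y\to_ny'$, then
$$
\langle y',u\rangle\le\langle y,B_n(u,p)\rangle. \tag{4}
$$
Indeed, the right-hand side exceeds the left-hand side by the sum of the three nonnegative terms
$$
\int w\Big(yK_n-\sum_ay'(\cdot,a)\Big)d\nu,\qquad\langle y',w-u+p\cdot c_n\rangle,\qquad p\cdot\big(\langle y,r_n\rangle-\langle y',c_n\rangle\big). \tag{5}
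$$

**Lemma 6.1.** *Every price system satisfies $\delta^2\le v_n\le\delta^{-2}$. If $n,n-1\in I$, the terms (5) vanish for $(y,y',u,p)=(x_{n-1},\lambda_nx_n,v_n,p_n)$, and*
$$
\delta^3\le\lambda_n\le\delta^{-1},\qquad|p_n|\le\delta^{-2},\qquad x_n\le\delta^{-4},\qquad\int\phi_n\,d\bar\nu\ge\delta^4 .
$$

*Proof.* By (3) and (P3), $v_n(s)\le\delta^{-2}v_n(s')$ for all $s,s'$. The bounds on $v_n$ then follow from (P1).

By (4), $\lambda_n^{-1}\langle x_{n-1},B_n(v_n,p_n)\rangle\ge1$. By (P3), this variable has conditional mean $1$. It therefore equals $1$, and the terms (5) vanish. Since $x_{n-1}K_n\le1/\delta$, we have $\lambda_n\le1/\delta$. Then (3) gives $\delta|p_n|\le\lambda_n\le1/\delta$.

If $p_n=0$, then $w_n>0$, so the first constraint in (1) is an equality and $\lambda_n\ge\delta$. Otherwise some resource $j$ is exhausted. The Cauchy–Schwarz inequality and (2) then give
$$
\delta^2\le\langle\lambda_nx_n,c_n^j\rangle^2\le\lambda_n\langle\lambda_nx_n,(c_n^j)^2\rangle\le\lambda_n/\delta .
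$$
So $\lambda_n\ge\delta^3$ in both cases. The last two bounds follow from $\lambda_nx_n=\phi_n\,x_{n-1}K_n\le\phi_n/\delta$. ∎

**Lemma 6.2.** *Any two price systems on intervals containing $\{0,\dots,n\}$ satisfy $\mathrm E[\Pi_n'/\Pi_n]\le\delta^{-4}$.*

*Proof.* By (4) and (P3), $\langle x_i',v_i\rangle\Pi_i'/\Pi_i$ is a supermartingale. Now use $\delta^2\le v_i\le\delta^{-2}$. ∎

### 6.2. Prices on a finite horizon

**Lemma 6.3.** *For every $N$ there is a price system on $\{0,\dots,N\}$ with $x_0\equiv1/|A|$ and $\mathrm E\log\Pi_N=\alpha_N$.*

*Proof.* Let $\mathcal Y$ be the set of nonnegative adapted sequences with $y_0\equiv1/|A|$ that satisfy the first constraint in (1). They obey $y_n\le\delta^{-n}$. Both $\mathcal Y$ and its subset of plans are closed and convex in $L^2(\mathrm P\otimes\bar\nu)^{N+1}$, hence weakly compact.

By (2), the recursion $y_n(t,a)=\delta^2y_{n-1}K_n(t)/|A|$ defines a plan, and this plan has $|y_N|\ge\delta^{3N}$. The functional $\mathrm E\log|y_N|$ is concave, and it is upper semicontinuous by Fatou's lemma. It therefore attains its finite maximum $\alpha_N$ at some plan $y^*$.

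For any plan $y$, compare $y^*$ with $(1-\varepsilon)y^*+\varepsilon y$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. Fatou's lemma gives
$$
\mathrm E\big[|y_N|/|y_N^*|\big]\le1 . \tag{6}
$$
In particular, $u_N:=1/|y_N^*|$ is integrable.

For an adapted nonnegative sequence $p=(p_1,\dots,p_N)$, define $u_N^p\equiv u_N$ and $u_{n-1}^p=\mathrm E[B_n(u_n^p,p_n)\mid\mathcal G_{n-1}]$. For bounded $p$ and $y\in\mathcal Y$, put
$$
\mathcal L(y,p)=\mathrm E\Big[u_N|y_N|+\sum_{n=1}^Np_n\cdot\big(\langle y_{n-1},r_n\rangle-\langle y_n,c_n\rangle\big)\Big].
$$
This is weakly continuous in $y$, because $\mathcal Y$ is uniformly bounded.

Backward induction gives $\max_{y\in\mathcal Y}\mathcal L(y,p)=\mathrm E\langle y_0,u_0^p\rangle$. The maximum is attained by giving each trait an offer of maximal surplus whenever this surplus is positive. On the other hand, $\inf_p\mathcal L(y,p)$ equals $\mathrm E[u_N|y_N|]$ if $y$ is a plan, and $-\infty$ otherwise. By (6) and the minimax theorem,
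$$
\inf_p\mathrm E\langle y_0,u_0^p\rangle=1 .
$$

We next show that this value is attained by an integrable $p$. Since $u\le w+p\cdot c_n$, the bounds (2) and (3) give
$$
\int u\,d\bar\nu+|p|\le C\,B_n(u,p)(s)\qquad\text{for all }s.
$$
By induction on $n$, a minimizing sequence of $p$'s is therefore bounded in $L^1$. Since $u_0^p$ is convex in $p$, Komlós's theorem provides a minimizing sequence that converges a.s. to some $p^*$. By Fatou's lemma, applied backward in $n$, the functions $u_n:=u_n^{p^*}$ satisfy $\mathrm E\langle y_0,u_0\rangle\le1$.

By (4), $\langle y_n^*,u_n\rangle$ is a supermartingale. Its terminal value is $1$ and its initial mean is at most $1$, so it equals $1$ for all $n$. The required price system is
$$
x_n=y_n^*/|y_n^*|,\qquad v_n=|y_n^*|u_n,\qquad p_n=|y_n^*|p_n^*,\qquad\lambda_n=|y_n^*|/|y_{n-1}^*| . \qquad ∎
$$

### 6.3. Stationary prices

*Proof of Theorem 4.2.* We mark the system of Lemma 6.3 with a superscript $N$. Averaging these systems directly would destroy (P2), which is not convex in $(\lambda,x)$. We therefore fix the growth factors first, by geometric averaging.

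*Step 1: a stationary scale.* Put
$$
g^N=\frac1N\sum_{j=1}^N\log\lambda_j^N\circ\sigma^{-j}.
$$
These variables are $\mathcal G_0$-measurable and uniformly bounded. Let $g$ be the a.s. limit of the Cesàro means of a subsequence, and put $\bar\Pi_n=\exp\sum_{i=1}^ng\circ\sigma^i$. We claim that
$$
\mathrm E\big[(\bar\Pi_n/\Pi_n^M)^{\pm1}\big]\le\delta^{-4}\qquad\text{for all }0\le n\le M. \tag{7}
$$

For $0\le\ell\le N-n$, the system $N$, shifted back by $\ell$ steps, is a price system on an interval containing $\{0,\dots,n\}$. Its product of growth factors is $\Pi_n^{N,\ell}=\prod_{i=1}^n\lambda_{\ell+i}^N\circ\sigma^{-\ell}$. Since the $\log\lambda_j^N$ are bounded,
$$
\sum_{i=1}^ng^N\circ\sigma^i=\frac1{N-n+1}\sum_{\ell=0}^{N-n}\log\Pi_n^{N,\ell}+O(n^2/N),
$$
with a uniformly bounded error. Lemma 6.2 and convexity of the exponential give, for both signs,
$$
\mathrm E\exp\Big\{\pm\Big(\sum_{i=1}^ng^N\circ\sigma^i-\log\Pi_n^M\Big)\Big\}\le\delta^{-4}e^{O(n^2/N)}.
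$$
The left-hand side is convex in $g^N$. Passing to Cesàro means and using bounded convergence proves (7).

*Step 2: averaging on this scale.* Fix $N$. For $0\le j\le N$, put $\gamma_j=(\Pi_j^N/\bar\Pi_j)\circ\sigma^{-j}$ and
$$
\tilde x_j=\gamma_j\,(x_j^N\circ\sigma^{-j}),\qquad\tilde v_j=\gamma_j^{-1}(v_j^N\circ\sigma^{-j}),\qquad\tilde p_j=\gamma_j^{-1}(p_j^N\circ\sigma^{-j}),
$$
the last for $j\ge1$. All of these are $\mathcal G_0$-measurable. We have $\gamma_{j-1}\circ\sigma^{-1}=\gamma_je^g/(\lambda_j^N\circ\sigma^{-j})$, so (P2) and (P3) become
$$
\tilde x_{j-1}\circ\sigma^{-1}\to_0e^g\tilde x_j,\qquad\tilde v_{j-1}\circ\sigma^{-1}=\mathrm E\big[e^{-g}B_0(\tilde v_j,\tilde p_j)\mid\mathcal G_{-1}\big].
$$
Average over $j=1,\dots,N$. The first relation is preserved. By convexity, the second holds with $\ge$.

By (7) and Lemma 6.1,
$$
\mathrm E\gamma_j^{\pm1}\le\delta^{-4},\qquad|\tilde x_j|=\gamma_j,\qquad\tilde x_j\le\delta^{-4}\gamma_j,\qquad\delta^2\le\gamma_j\tilde v_j\le\delta^{-2},\qquad\gamma_j|\tilde p_j|\le\delta^{-2}.
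$$
Hence the averages of $\tilde x_j,\tilde v_j,\tilde p_j,\gamma_j,\gamma_j^{-1}$ are bounded in $L^1$. The averages of $\tilde x_j$ and $\tilde v_j$ over $j=0,\dots,N-1$ differ from those over $j=1,\dots,N$, uniformly in $s$, by a variable of mean $O(1/N)$. Along $N=2^i$ this difference tends to $0$ a.s.

Apply Komlós's theorem along $N=2^i$ to the five averages, and call the limits $\hat x,\hat v,\hat p,\hat\gamma,\check\gamma$. Both $\hat\gamma$ and $\check\gamma$ are finite. The Cauchy–Schwarz inequality gives $\hat\gamma\check\gamma\ge1$, so both are positive.

For almost every environment, the pointwise bounds above allow dominated convergence in $s$. Thus $|\hat x|=\hat\gamma$ and $\delta^2\check\gamma\le\hat v\le\delta^{-2}\check\gamma$. Using also Fatou's lemma, we obtain
$$
\hat x\circ\sigma^{-1}\to_0e^g\hat x,\qquad\hat v\circ\sigma^{-1}\ge\mathrm E\big[e^{-g}B_0(\hat v,\hat p)\mid\mathcal G_{-1}\big]\quad\text{a.e.} \tag{8}
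$$

*Step 3: normalization.* Put $Y=\langle\hat x,\hat v\rangle\in(0,\infty)$. By (4) and (8), $\mathrm E[Y\mid\mathcal G_{-1}]\le Y\circ\sigma^{-1}$. So, for every constant $M$, the sequence $\min(Y\circ\sigma^n,M)$ is a bounded supermartingale and converges a.s. It is also stationary and ergodic. Hence $Y$ is a.s. constant.

Define stationary sequences by
$$
x_0=\hat x/\hat\gamma,\qquad v_0^{(0)}=\hat\gamma\hat v/Y,\qquad p_0=\hat\gamma\hat p/Y,\qquad\lambda_0=e^g\hat\gamma/(\hat\gamma\circ\sigma^{-1}).
$$
They satisfy (P1) and (P2), and they satisfy (P3) a.e. with $\ge$ in place of equality.

To obtain equality, define for every $s$
$$
v_{n-1}^{(i+1)}(s)=\mathrm E\big[\lambda_n^{-1}B_n(v_n^{(i)},p_n)(s)\mid\mathcal G_{n-1}\big].
$$
Then $v^{(1)}\le v^{(0)}$ a.e., and $v^{(1)}$ is bounded in $s$ by (3). By monotonicity of $B_n$, the sequence $(v^{(i)})_{i\ge1}$ decreases at every $s$. Its limit $v$ satisfies (P3) by dominated convergence.

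Induction and (4) give $\langle x_n,v_n^{(i)}\rangle\ge1$, and monotonicity gives the reverse inequality. So (P1) also holds in the limit, and we have a stationary price system.

*Step 4: the constant.* For any stationary price system, Lemma 6.2 and Jensen's inequality give
$$
|N\,\mathrm E\log\lambda_1-\alpha_N|=\big|\mathrm E\log(\Pi_N/\Pi_N^N)\big|\le4\log(1/\delta).
$$
This proves the remaining assertions. ∎

### 6.4. Upper bound and extinction

*Proof of Proposition 4.3.* By the definition of the waste,
$$
\langle Z_n,v_n\rangle+\Delta_n=\langle\mathcal D_n,w_n\rangle+p_n\cdot R_n .
$$
The right-hand side does not involve the decision taken in step $n$. Its conditional mean given $\mathcal F_{n-1}\vee\mathcal G$ is $\langle Z_{n-1},B_n(v_n,p_n)\rangle$. The environment has the same conditional law given $\mathcal F_{n-1}$ as given $\mathcal G_{n-1}$. So (P3) yields
$$
\mathrm E\big[\lambda_n^{-1}(\langle Z_n,v_n\rangle+\Delta_n)\mid\mathcal F_{n-1}\big]=\langle Z_{n-1},v_{n-1}\rangle .
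$$
Since $\langle Z_n,v_n\rangle(1+\omega_n)\le\langle Z_n,v_n\rangle+\Delta_n$, the process
$$
\Pi_n^{-1}\langle Z_n,v_n\rangle\prod_{i=1}^n(1+\omega_i)
$$
is a nonnegative supermartingale. The maximal inequality and $\delta^2\le v_n\le\delta^{-2}$ complete the proof. ∎

*Proof of Theorem 4.4(a).* By the ergodic theorem, $n^{-1}\log\Pi_n\to\Lambda\le0$. Kesten's theorem then gives $\liminf\Pi_n<\infty$ a.s. By Proposition 4.3, $\sup_n\Gamma_n/\Pi_n<\infty$ a.s. Hence $\liminf\Gamma_n<\infty$, and Proposition 4.1 gives extinction. ∎

### 6.5. Stability of lottery policies

Call a rule *regular* if $\int\psi_0\,d\bar\nu\ge\delta^4/2$ a.s. The rule $\phi$ is regular by Lemma 6.1.

Fix a regular rule $\psi$, and put $\eta_n=\|\psi_n-\phi_n\|_{L^2(\bar\nu)}$. We consider a *community* which, from time $m$ on, lives on its own production under the lottery policy with rule $\psi$. It may or may not suffer the departures of Definition 3.4. In this section $Z_n$ and $\Gamma_n$ describe this community, after departures.

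Let $b:\mathbb T\to[\delta,1/\delta]$ and $\rho\in[\delta,1/\delta]^d$, and let $\chi:S\to[0,1]$ satisfy $\int\chi\,d\bar\nu\ge\delta^4/2$. Put
$$
[b\chi]=\frac{b\chi}{|b\chi|},\qquad\kappa_n(b,\rho,\chi)=\frac1{\max\{1,\ \max_j\langle b\chi,c_n^j\rangle/\rho^j\}},\qquad G_n=\kappa_n\,|b\chi| .
$$
By (2), $1/C\le G_n\le C$. Moreover, $\log G_n$ and $[b\chi]\in L^1(\bar\nu)$ are $C$-Lipschitz functions of $(b,\rho,\chi)$, where $b$ and $\chi$ carry their $L^2$-norms. By (P2),
$$
G_n(x_{n-1}K_n,\langle x_{n-1},r_n\rangle,\phi_n)=\lambda_n,\qquad[(x_{n-1}K_n)\phi_n]=x_n. \tag{9}
$$

When $\Gamma_{n-1}>0$, define
$$
b_n=\frac{Z_{n-1}K_n}{\Gamma_{n-1}},\qquad\rho_n=\frac{\langle Z_{n-1},r_n\rangle}{\Gamma_{n-1}},\qquad\mu_n=[b_n\psi_n],\qquad g_n=G_n(b_n,\rho_n,\psi_n).
$$
Fix a measurable $f$ with $|f|\le1$, and put
$$
\Phi_n(s)=\big(1,\ f(s),\ k_{n+1}(s,\cdot),\ r_{n+1}(s)\big).
$$
This function takes values of norm at most $C$ in the Hilbert space $\mathbb R^2\times L^2(\nu)\times\mathbb R^d$. Let $E_n(\varepsilon)$ be the event that $\Gamma_{n-1}>0$ and
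$$
\big\|\langle Z_n,\Phi_n\rangle/\Gamma_{n-1}-g_n\langle\mu_n,\Phi_n\rangle\big\|\le\varepsilon .
$$

**Lemma 6.4.** *For $0<\varepsilon<1$, on $\{\Gamma_{n-1}>0\}$,*
$$
\mathrm P[E_n(\varepsilon)^c\mid\mathcal F_{n-1}\vee\mathcal G]\le\frac C{\varepsilon^2\Gamma_{n-1}} .
$$

*Proof.* Condition on $\mathcal F_{n-1}\vee\mathcal G$, and write $z=\Gamma_{n-1}$ and $\kappa=\kappa_n(b_n,\rho_n,\psi_n)$. We may assume that $\varepsilon^2z\ge1$.

Generate the order of service by independent uniform labels. Let $Q_u$ be the point measure of the proposed states with label at most $u$. It is a sum of $z$ independent contributions and has mean $uz\,b_n\psi_n$. By assumption 3, the vectors $\langle Q_u,\Phi_n\rangle$, $\langle Q_u,c_n\rangle$ and $R_n$ have mean squared deviation at most $Cz$.

Take $u=(1-\varepsilon)\kappa$ and $u'=\min\{1,(1+\varepsilon)\kappa\}$. Every coordinate of $R_n-\langle Q_u,c_n\rangle$ has mean at least $\varepsilon\delta z$. If $u'<1$, then $\kappa<1$, and some coordinate of $\langle Q_{u'},c_n\rangle-R_n$ has mean at least $\varepsilon\delta z$. By Chebyshev's inequality, the following two statements hold outside an event of probability $C/(\varepsilon^2z)$.

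- The point measure of the served children lies between $Q_u$ and $Q_{u'}$.
- The vectors $\langle Q_u,\Phi_n\rangle$ and $\langle Q_{u'},\Phi_n\rangle$ are within $\varepsilon z$ of their means.

In this case $|Q_{u'}|-|Q_u|\le C\varepsilon z$, and at most $C\sqrt z\le C\varepsilon z$ members depart. Since $\kappa\,b_n\psi_n=g_n\mu_n$, the event $E_n(C\varepsilon)$ occurs. Replacing $\varepsilon$ by $\varepsilon/C$ proves the lemma. ∎

The next lemma is deterministic. It shows that the errors are forgotten at a geometric rate. Put
$$
\Sigma(m,m')=\sum_{n=m+1}^{m'}\bigg(\Big|\log\frac{\Gamma_n}{\lambda_n\Gamma_{n-1}}\Big|+\Big|\frac{\langle Z_n,f\rangle}{\Gamma_n}-\langle x_n,f\rangle\Big|\bigg).
$$

**Lemma 6.5.** *There are $\varepsilon_0\in(0,1)$ and $C_1$, depending only on $\delta,d,|A|$, with the following property. If $E_n(\varepsilon_n)$ occurs with $\varepsilon_n\le\varepsilon_0$ for all $m<n\le m'$, then*
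$$
\Sigma(m,m')\le C_1\Big(1+\sum_{n=m+1}^{m'}(\varepsilon_n+\eta_n)\Big).
$$

*Proof.* Since $g_n\ge1/C$, for small $\varepsilon_0$ the event $E_n(\varepsilon_n)$ implies $\Gamma_n>0$ and
$$
\Big|\log\frac{\Gamma_n}{g_n\Gamma_{n-1}}\Big|+\Big|\frac{\langle Z_n,f\rangle}{\Gamma_n}-\langle\mu_n,f\rangle\Big|+\|b_{n+1}-\mu_nK_{n+1}\|_2+|\rho_{n+1}-\langle\mu_n,r_{n+1}\rangle|\le C\varepsilon_n. \tag{10}
$$

We recall Birkhoff's contraction. Let $\mu=e^h\mu'$ be probability measures on $S$, and write $\operatorname{osc}h=\sup h-\inf h$. Then
$$
\log\frac{\mu K_n(t)}{\mu'K_n(t)}=\int_0^1\langle\pi_{u,t},h\rangle\,du,
$$
where $\pi_{u,t}$ is the probability measure proportional to $e^{uh}k_n(\cdot,t)\mu'$. For all $t$, this measure dominates $\delta^2$ times the probability measure proportional to $e^{uh}\mu'$. Consequently,
$$
\operatorname{osc}\log(\mu K_n/\mu'K_n)\le(1-\delta^2)\operatorname{osc}h. \tag{11}
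$$

Put $\Theta_n=\operatorname{osc}\log(\mu_nK_{n+1}/x_nK_{n+1})$, so that $\Theta_n\le4\log(1/\delta)$. For $n\ge m+2$, let $\mu_n'=[(\mu_{n-1}K_n)\phi_n]$. By (10) and the Lipschitz property,
$$
\|\mu_n-\mu_n'\|_1\le C(\varepsilon_{n-1}+\eta_n).
$$
By assumption 1, the same bound holds for $\sup_t|\log(\mu_nK_{n+1}/\mu_n'K_{n+1})|$. By (9), we can write $\mu_n'=e^hx_n$ with $\operatorname{osc}h\le\Theta_{n-1}$. Together with (11), this gives
$$
\Theta_n\le(1-\delta^2)\Theta_{n-1}+C(\varepsilon_{n-1}+\eta_n),\qquad\|\mu_n-x_n\|_1\le C(\Theta_{n-1}+\varepsilon_{n-1}+\eta_n).
$$
Summing these inequalities, we obtain
$$
\sum_{n=m+1}^{m'}\|\mu_n-x_n\|_1\le C\Big(1+\sum_{n=m+1}^{m'}(\varepsilon_n+\eta_n)\Big).
$$

Finally, (9), (10) and the Lipschitz property give, for $n\ge m+2$,
$$
|\log g_n-\log\lambda_n|\le C\big(\varepsilon_{n-1}+\|\mu_{n-1}-x_{n-1}\|_1+\eta_n\big).
$$
For $n=m+1$ the left-hand side is at most $C$. Combining the last two displays with (10) proves the lemma. ∎

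**Proposition 6.6.** *Let $\psi$ be regular with $C_1\mathrm E\eta_0<\Lambda$, and put $C_2=3C_1$. There is an a.s. finite $\mathcal G$-measurable variable $H$ with the following property. For a community started at any time $m$ with $\Gamma_m\ge1$ members, the event*
$$
\Big\{\Sigma(m,m')\le C_2+C_1\sum_{n=m+1}^{m'}\eta_n\ \text{ for all }m'>m\Big\} \tag{12}
$$
*has conditional probability at least $1-(H\circ\sigma^m)/\Gamma_m$ given $\mathcal F_m\vee\mathcal G$.*

*Proof.* Take $\varepsilon_{m+i}=\varepsilon_0/i^2$. If all the events $E_n(\varepsilon_n)$, $n>m$, occur, then (12) holds by Lemma 6.5. If they occur for $m<n<m+i$, the same lemma gives
$$
\Gamma_{m+i-1}\ge\Gamma_m\exp\Big(-C_2+\sum_{n=m+1}^{m+i-1}(\log\lambda_n-C_1\eta_n)\Big).
$$
We sum the bound of Lemma 6.4 over the time of the first failure. This proves the assertion with
$$
H=C\sum_{i\ge1}i^4\exp\Big(-\sum_{n=1}^{i-1}(\log\lambda_n-C_1\eta_n)\Big).
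$$
The series converges a.s. by the ergodic theorem, because $\Lambda-C_1\mathrm E\eta_0>0$. ∎

### 6.6. Survival and the envelopment theorem

*Proof of Theorem 4.4(b).* Apply Proposition 6.6 with $\psi=\phi$, so that $\eta_n=0$. Taking $m=0$, we find that
$$
e^{-C_2}L\,\Pi_n\le V_n\le e^{C_2}L\,\Pi_n\qquad\text{for all }n \tag{13}
$$
with probability at least $1-\varepsilon(L)$, where $\varepsilon(L)=\mathrm E\min(1,H/L)\to0$. In particular, the survival probability tends to $1$.

Let $\mathcal E$ be the event that $V_n/\Pi_n$ has a finite positive limit and that $\langle Z_n,f\rangle/V_n-\langle x_n,f\rangle\to0$. For every $m$, the event (12) implies $\mathcal E$. Therefore
$$
\mathrm P[\mathcal E\mid\mathcal F_m\vee\mathcal G]\ge1-(H\circ\sigma^m)/V_m\qquad\text{on }\{V_m\ge1\}.
$$
The left-hand side converges a.s. to $\mathbf 1_{\mathcal E}$ by Lévy's zero–one law. On survival, $V_m\to\infty$. By Poincaré recurrence, $\liminf_mH\circ\sigma^m<\infty$ a.s. Hence $\mathcal E$ occurs a.s. on survival. ∎

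*Proof of Theorem 4.5.* The first assertion follows from (13) and Proposition 4.3. That proposition and Theorem 4.4(b) also show that
$$
\sup_n\frac{\Gamma_n}{V_n}\prod_{i=1}^n(1+\omega_i)<\infty
$$
a.s. on survival of the price society. If $\sum_n\omega_n=\infty$, the product diverges, and so $\Gamma_n/V_n\to0$. ∎

### 6.7. The federal society

*Proof of Theorem 4.6.* We first approximate $\phi$ by regular elementary rules. Under $\mathrm P\otimes\nu$, take the conditional expectation of each $\phi_0(\cdot,a)$ given the cells of the $\ell$th partitions containing $\xi_{-\ell},\dots,\xi_0$ and $t$. Round it down to a multiple of $2^{-\ell}$, and use the value $0$ on null cells.

This defines an elementary rule, which converges to $\phi_0$ in $L^2(\mathrm P\otimes\bar\nu)$ as $\ell\to\infty$. Since $\mathrm P\otimes\nu$ is a product measure and $\int\phi_0\,d\bar\nu\ge\delta^4$, the $\bar\nu$-integral of this rule is a.s. at least $\delta^4-|A|2^{-\ell}$. So it is regular for large $\ell$.

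Now let $0<\varepsilon<\Lambda$. Choose a regular $\psi^j$ with $C_1\mathrm E\eta_0<\varepsilon$, and let $H$ be the variable that Proposition 6.6 provides for it.

The square root is subadditive, so the pool at time $m$ has at least $\sqrt{U_m}$ members. If $U_m\ge j^4$, a colony with rule $\psi^j$ and at least $\lfloor U_m^{1/4}\rfloor$ members is therefore founded at time $m$. This colony is a community in the sense of Section 6.5. If (12) holds for it, the ergodic theorem shows that the event
$$
\mathcal E_\varepsilon=\Big\{\liminf_n\frac1n\log U_n\ge\Lambda-\varepsilon\Big\}
$$
occurs. Consequently,
$$
\mathrm P[\mathcal E_\varepsilon\mid\mathcal F_m\vee\mathcal G]\ge1-\frac{H\circ\sigma^m}{\lfloor U_m^{1/4}\rfloor}\qquad\text{on }\{U_m\ge j^4\}.
$$

Taking $m=0$ shows that the survival probability tends to $1$ as $L\to\infty$. Letting $m\to\infty$, as in Section 6.6, shows that $\mathcal E_\varepsilon$ occurs a.s. on survival. Since $\varepsilon$ is arbitrary, $\liminf n^{-1}\log U_n\ge\Lambda$ a.s. on survival.

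The federal policy is a dynamical policy, so Proposition 4.3 gives
$$
\limsup_n\frac1n\Big(\log U_n+\sum_{i=1}^n\log(1+\omega_i)\Big)\le\Lambda\qquad\text{a.s.}
$$
Both limits in the theorem follow. ∎

### 6.8. Corollary 4.7

*Proof of Corollary 4.7.* (a) Let $h<h'$. A plan for the standard $h'$ is also a plan for $h$. A plan $(y_n)$ for $h$ yields the plan $((h/h')^ny_n)$ for $h'$. By Theorem 4.2,
$$
\Lambda(h)-\log(h'/h)\le\Lambda(h')\le\Lambda(h).
$$
Thus $\Lambda(\cdot)$ is continuous and nonincreasing, and it is positive exactly on $(0,h_c)$. Now apply Theorem 4.4.

(b) Choose standards $h_i<h_c$, $i\ge1$, increasing to $h_c$. Let $H_i$, $C_{2,i}$ and $\Pi^{(i)}$ belong to the price policy for the standard $h_i$. Choose first sizes $z_i\ge1$, and then durations $n_i\ge1$, such that
$$
\mathrm E\min(1,H_i/z_i)\le\varepsilon2^{-i-1},\qquad\mathrm P\big[e^{-C_{2,i}}z_i\Pi_{n_i}^{(i)}<z_{i+1}\big]\le\varepsilon2^{-i-1}.
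$$
In the $i$th period, use the $i$th price policy for $n_i$ generations. By Proposition 6.6 and stationarity, the probability of starting this period with at least $z_i$ members and ending it with fewer than $z_{i+1}$ is at most $\varepsilon2^{-i}$. For $L\ge z_1$, the society therefore survives with probability at least $1-\varepsilon$. ∎

## 7. Significance of the results

The w.f.-society of BD has three properties: it bounds all other societies, it has an exact threshold, and it needs no knowledge of the laws. Under dependence, heredity and a random environment, the w.f.-society can lose its optimality entirely, but all three properties remain attainable. The first two pass to the price society, and the third passes to the federal society.

Offers allow the society to influence fertility and production, which BD describe as an exchange of the underlying matrices. The model also covers two-sex populations in which the society controls the mating. One treats the daughters as children, the sons of each type as a resource, and the choice of a partner as an offer. Whenever the assumptions hold for this description, Theorem 4.4 decides whether some mating policy permits survival.

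### 7.1. Limits of the model

We have treated only the upper envelope. The worst society among those obliged to use up their resources is not identified here.

Assumption 1 is used throughout. It excludes subpopulations that never mix, as in the cohabitation model of Bruss (2018).

As in BD, survival from a small initial population also requires that large sizes can be reached. Finally, Theorem 4.6 gives no rate of convergence, and the policy of Corollary 4.7(b) does use the laws of the model.

## 8. Conclusions

Within this model, allowing dynamical policies does not destroy tractability. Whatever a society remembers and however often it changes its rules, the sign of one constant decides whether survival is possible. When it is, a society that knows the laws reaches the boundary by prices and a lottery. A society that does not know them attains the same growth rate by letting small groups try different rules.
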